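\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{com}{Comment}

\newcommand{\C}{{\bf C}}
\newcommand{\D}{{\bf D}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[On Levin's F. and M. Riesz theorem]{A short proof of Levin's generalization of the F. and M. Riesz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, by weak$^*$ duality, of Levin's theorem on measures whose Cauchy transform vanishes outside a compact.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

All measures in this note are finite, complex and compactly supported in $\C$. The Cauchy transform
$$\hat\nu(z)=\int\frac{d\nu(w)}{w-z}$$
of such a measure is locally integrable, is holomorphic off the support of $\nu$, and satisfies $\bar\partial\hat\nu=-\pi\nu$ in the sense of distributions, see \cite{garnett}.

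By the theorem of F. and M. Riesz, a measure on the unit circle whose Cauchy transform is zero outside the circle is absolutely continuous. E.~Bishop \cite{Bish1}, \cite{Bish2} extended this to compacts whose boundary coincides with that of the unbounded complementary component, and asked about more general sets. Levin \cite{Le}, with an application to rotation domains of rational maps in view, answered the question for a large class of unions of finitely connected domains. His result is Theorem~\ref{main} below. A different extension is due to Khavinson \cite{kha}.

We keep the terminology of \cite{Le}. For a compact $K$, let $R(K)$ be the closure in $C(K)$ of the rational functions with no poles on $K$. By Runge's argument, $R(K)$ is the closed linear span of the kernels $w\mapsto 1/(w-z)$, $z\notin K$. Let $A(K)$ consist of the functions in $C(K)$ that are holomorphic in the interior of $K$. The set $K$ is an \emph{A-compact} if $R(K)=A(K)$, and a \emph{C-compact} if $R(K)=C(K)$. For a bounded open set $V$, the functions in $C(\overline V)$ that are holomorphic in $V$ form the algebra $A(V)$.

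The proof in \cite{Le} transfers an estimate for the given measure to circular models of the domains. The transfer rests on the bounded approximation theorem of Davie \cite{Da}, \cite{Da1} and Qiu \cite{Qiu}. It also calls on theorems of Havin, Tumarkin and Vitushkin, and on Bishop's localization theorem.

None of these results is used here, and no approximating functions are constructed. We write down the measures that the theorem predicts and check two things. They form a weak$^*$ closed space, and a continuous function annihilated by all of them belongs to $A(V)$. The Hahn--Banach theorem then shows that there are no other measures. The tools are the Krein--\v Smulian theorem, the Dirichlet problem, and boundary values of functions in a circular domain.

The device of proving that a sum of mutually singular spaces of analytic measures is weak$^*$ closed goes back, as far as we know, to Browder and Wermer \cite{BW}, \cite{BW2}. Davie's proof in \cite{Da} is functional-analytic as well; C.~Bishop \cite{CB} later gave constructive proofs of the theorems of these authors. Steps 1 and 2 below can be read as a direct proof of a dual form of Davie's theorem in the case at hand, and we do not claim the device as new. The point of this note is that, applied to Levin's measures themselves, it gives his whole theorem at once, for any number of components of any finite connectivity.

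\section{Statements}\label{st}

\subsection{Main result and two corrections}
Throughout, $V$ is a bounded open set whose components $\Omega_k$, finite or infinite in number, are finitely connected and have no isolated boundary points. Let $\omega_k$ be the harmonic measure of $\Omega_k$ at some fixed point. For each $k$ fix a conformal homeomorphism $\psi_k:\Delta_k\to\Omega_k$, where $\Delta_k$ is a bounded \emph{circular} domain, that is, $\partial\Delta_k$ is a finite union of disjoint circles. The radial limits of $\psi_k$ exist almost everywhere on $\partial\Delta_k$ and lie in $\partial\Omega_k$. We denote them by $\psi_k$ too.

\begin{defi}[\cite{Le}]
The domains $\Omega_k$ form a \emph{D-collection} if the measures $\omega_k$ are pairwise singular and each $\psi_k$ is one-to-one on a subset of $\partial\Delta_k$ of full length.
\end{defi}

Put $\Omega_{k,\epsilon}=\psi_k(\{w\in\Delta_k:\dist(w,\partial\Delta_k)>\epsilon\})$. For a function $\kappa$ holomorphic in $V$, with restrictions $\kappa_k=\kappa|_{\Omega_k}$, let
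$$\|\kappa_k\|=\limsup_{\epsilon\to0}\int_{\partial\Omega_{k,\epsilon}}|\kappa_k(z)|\,|dz|,\qquad \|\kappa\|=\sum_k\|\kappa_k\|.$$
For a measure $\nu$, the symbol $\|\nu\|$ means its total variation.

\begin{theo}[Levin \cite{Le}]\label{main}
Let $\kappa$ be holomorphic in $V$, and let $E$ be a nowhere dense compact with $\partial V\subset E\subset\C\setminus V$.
\begin{enumerate}
\item[{\bf P1.}] Suppose that
\begin{enumerate}
\item[(I)] the domains $\Omega_k$ form a D-collection,
\item[(II)] $A(V)=A(\overline V)$,
\item[(III)] {\rm(i)} $\overline V$ is an A-compact, {\rm(ii)} $E$ is a C-compact.
\end{enumerate}
Let $\nu$ be a measure on $E$ with $\hat\nu=\kappa$ in $V$ and $\hat\nu=0$ off $E\cup V$. Then
\begin{enumerate}
\item[(b1)] $\sum_k\|\kappa_k\|<\infty$;
\item[(b2)] $\nu=\sum_k\nu_k$, where the $\nu_k$ are pairwise singular measures on $\partial\Omega_k$ with $\nu_k\ll\omega_k$ and $2\pi\|\nu_k\|=\|\kappa_k\|$. In particular, $\nu$ is non-atomic.
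\end{enumerate}
\item[{\bf P2.}] Conversely, suppose only that $\sum_k\|\kappa_k\|<\infty$. Then there are measures $\nu_k\ll\omega_k$ on $\partial\Omega_k$, with $2\pi\|\nu_k\|\le\|\kappa_k\|$, whose sum $\nu$ is non-atomic and satisfies $\hat\nu=\kappa$ in $V$ and $\hat\nu=0$ off $\overline V$. If the $\omega_k$ are pairwise singular, so are the $\nu_k$. If $\psi_k$ is one-to-one on a set of full length, then $2\pi\|\nu_k\|=\|\kappa_k\|$.
\end{enumerate}
\end{theo}

\begin{com}
This differs from the statement printed in \cite{Le} in two places, and both changes are forced. First, the factor $2\pi$ is missing there. For $V$ the unit disk $\D$ and $\kappa=1$, the measure is $dw/2\pi i$ on the unit circle, so $\|\nu\|=1$ and $\|\kappa\|=2\pi$. Second, the equality of norms in P2 is asserted there without the injectivity of $\psi_k$. For $V=\D\setminus[0,1]$ and $\kappa=1$, the only possible measure is again $dw/2\pi i$ on the circle, because $\partial V$ has zero area. But now $\|\kappa\|=2\pi+2$.
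\end{com}

\subsection{Removability of C-compacts}
Condition III(ii) enters only through the next statement, a version of \cite[Lemma 2.1]{Le}. We prove it by the standard localization of the Cauchy transform, cf.\ \cite[Ch.~II]{gamelin}.

\begin{lem}\label{local}
Let $\mu$ be a measure on a C-compact $E$, and let $W$ be open. If $\hat\mu=0$ on $W\setminus E$, then $|\mu|(W)=0$.
\end{lem}

\begin{proof}
If $W=\C$, then $\mu$ annihilates $R(E)=C(E)$, so $\mu=0$. In general, take $\varphi\in C_c^\infty(W)$ and put
$$\sigma=\varphi\mu-\tfrac1\pi\,\hat\mu\,\bar\partial\varphi\;dxdy.$$
This is a measure on $E$, and $\bar\partial(\varphi\hat\mu)=-\pi\sigma$. By Weyl's lemma and Liouville's theorem, $\hat\sigma=\varphi\hat\mu$ almost everywhere. Hence $\hat\sigma=0$ off $E$, and $\sigma=0$ by the first case. Thus $\varphi\hat\mu=0$ almost everywhere for every $\varphi$, and $\mu=-\bar\partial\hat\mu/\pi$ vanishes in $W$.
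\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Preparatory statements}
We quote three textbook results. For the first two see \cite[Ch.~V, \S12]{conway} and \cite[\S6.6]{AG}, respectively.

\begin{theo}[Banach, Krein--\v Smulian]\label{KS}
In the dual of a separable Banach space, a linear subspace that contains the limits of its weak$^*$ convergent sequences is weak$^*$ closed.
\end{theo}

\begin{theo}[Perron, Bouligand]\label{PB}
Suppose that a bounded open set $V$ carries a positive superharmonic function that tends to $0$ at every point of $\partial V$. Then every $f\in C(\partial V)$ has a continuous extension to $\overline V$ that is harmonic in $V$.
\end{theo}

Now let $\Delta$ be a bounded circular domain with positively oriented boundary, and let $\Gamma_\epsilon=\{w\in\Delta:\dist(w,\partial\Delta)=\epsilon\}$. The Hardy space $H^1(\Delta)$ consists of the holomorphic functions $F$ for which
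$$\|F\|_1=\limsup_{\epsilon\to0}\int_{\Gamma_\epsilon}|F|\,|dw|<\infty.$$
Let $G_a$ be Green's function of $\Delta$ with pole at $a$. The harmonic measure of $\Delta$ at $a$ is $dm_a=-\frac1{2\pi}\frac{\partial G_a}{\partial n}|dw|$, where $n$ is the outer normal. Its density is continuous and positive.

\begin{theo}[F. Riesz, Fatou]\label{FR}
{\rm(a)} Every $F\in H^1(\Delta)$ has radial limits almost everywhere. The restrictions of $F$ to $\Gamma_\epsilon$, projected radially onto $\partial\Delta$, converge to these limits in $L^1(\partial\Delta)$. In particular, $\|F\|_1=\int_{\partial\Delta}|F|\,|dw|$.

{\rm(b)} A bounded harmonic function $U$ in $\Delta$ has radial limits almost everywhere, and $U(a)=\int_{\partial\Delta}U\,dm_a$.
\end{theo}

See \cite[Ch.~4]{Fisher} and \cite[Ch.~II]{GM}. Part (a) is just the mean convergence theorem for the disk: near a boundary circle, the Laurent series splits $F$ into an $H^1$ function of the interior or exterior of that circle and a function holomorphic across it.

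\begin{lem}\label{circ}
{\rm(a)} If $F_n\in H^1(\Delta)$ and $F_n\to F$ locally uniformly, then $\|F\|_1\le\liminf_n\|F_n\|_1$.

{\rm(b)} For each $a\in\Delta$ there is a function $\Phi_a$, holomorphic in a neighborhood of $\overline\Delta$, such that
$$dm_a(w)=\frac1{2\pi i}\Big(\frac1{w-a}+\Phi_a(w)\Big)dw.$$
\end{lem}

\begin{proof}
(a) Near a boundary circle with center $c$, the integral $\int_{|w-c|=r}|F_n|\,|dw|$ is a convex function of $\log r$, since $|(w-c)F_n(w)|$ is subharmonic. So, for a fixed small $\delta$ and $0<\epsilon<\delta$,
$$\int_{\Gamma_\epsilon}|F_n|\,|dw|\le\|F_n\|_1+\theta(\epsilon)\int_{\Gamma_\delta}|F_n|\,|dw|,$$
where $\theta(\epsilon)$ does not depend on $n$ and tends to $0$ with $\epsilon$. Let $n\to\infty$, and then $\epsilon\to0$.

(b) By reflection, $G_a$ extends harmonically across $\partial\Delta$. Therefore $\Phi_a(w)=-2\,\partial G_a/\partial w-1/(w-a)$ is holomorphic near $\overline\Delta$. Along $\partial\Delta$ the function $G_a$ is constant, so $2\frac{\partial G_a}{\partial w}\,dw=i\frac{\partial G_a}{\partial n}|dw|$ there.
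\end{proof}

\begin{lem}\label{dir}
Every $f\in C(\partial V)$ has a continuous extension $u$ to $\overline V$ that is harmonic in $V$, and
\begin{equation}\label{poisson}
u(\psi_k(a))=\int_{\partial\Delta_k}f(\psi_k(w))\,dm_a(w),\qquad a\in\Delta_k.
\end{equation}
Consequently, the harmonic measure of $\Omega_k$ at $\psi_k(a)$ is the image of $m_a$ under $\psi_k$.
\end{lem}

\begin{proof}
Choose a Green's function $G_k$ of each $\Delta_k$, and put $b=\min(1/k,\,G_k\circ\psi_k^{-1})$ on $\Omega_k$. Then $b$ is positive and superharmonic in $V$, and $\{b\ge t\}$ is a compact subset of $V$ for every $t>0$. So Theorem~\ref{PB} gives $u$. The function $u\circ\psi_k$ is bounded and harmonic, with radial limits $f\circ\psi_k$, and (\ref{poisson}) follows from Theorem~\ref{FR}(b).
\end{proof}

\subsection{Proof of P2}
Let $\|\kappa\|<\infty$ and put $F_k=(\kappa_k\circ\psi_k)\psi_k'$. Then $\|F_k\|_1=\|\kappa_k\|$. As in \cite{Le}, define $\nu_k$ to be the image of the measure $F_k\,dw/2\pi i$ under $\psi_k$:
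\begin{equation}\label{defnu}
\int f\,d\nu_k=\frac1{2\pi i}\int_{\partial\Delta_k}f(\psi_k(w))F_k(w)\,dw.
\end{equation}
By Lemma~\ref{dir}, $\nu_k\ll\omega_k$. Hence $\nu_k$ has no atoms, and the $\nu_k$ are pairwise singular if the $\omega_k$ are.

By Theorem~\ref{FR}(a), $2\pi\|\nu_k\|\le\|\kappa_k\|$. Equality holds if $\psi_k$ is one-to-one on a set of full length. Indeed, by Luzin's theorem $\psi_k$ is then a homeomorphism on a compact subset of $\partial\Delta_k$ whose complement has arbitrarily small length, and homeomorphisms preserve total variation.

Let $z\notin\partial\Omega_k$. As $\epsilon\to0$, the values of $F_k$ on $\Gamma_\epsilon$ converge in $L^1$, and those of $1/(\psi_k-z)$ converge boundedly almost everywhere. Hence
$$\hat\nu_k(z)=\lim_{\epsilon\to0}\frac1{2\pi i}\int_{\Gamma_\epsilon}\frac{F_k(w)\,dw}{\psi_k(w)-z}
=\lim_{\epsilon\to0}\frac1{2\pi i}\int_{\partial\Omega_{k,\epsilon}}\frac{\kappa_k(\zeta)\,d\zeta}{\zeta-z}.$$
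By Cauchy's formula, this equals $\kappa_k(z)$ in $\Omega_k$ and $0$ off $\overline\Omega_k$. The series $\nu^\kappa:=\sum_k\nu_k$ converges in total variation, so
\begin{equation}\label{transform}
\widehat{\nu^\kappa}=\kappa\ \text{ in }V,\qquad \widehat{\nu^\kappa}=0\ \text{ off }\overline V.
\end{equation}
This proves P2.\qed

\subsection{Proof of P1}
Consider the linear subspace
$$M=\{\nu^g:\ g\text{ is holomorphic in }V,\ \|g\|<\infty\}$$
of $C(\partial V)^*$. Total variation is additive on pairwise singular measures, so (I) and P2 give
\begin{equation}\label{isom}
2\pi\|\nu^g\|=\|g\|.
\end{equation}

\medskip\noindent{\bf Step 1.} \emph{$M$ is weak$^*$ closed.}

By Theorem~\ref{KS}, it suffices to consider a sequence $\nu^{g^n}\in M$ that converges weak$^*$ to a measure $\mu$ on $\partial V$. Such a sequence is bounded, so $\sup_n\|g^n\|<\infty$ by (\ref{isom}). Its Cauchy transforms converge to $\hat\mu$ pointwise and locally boundedly off $\partial V$, hence locally uniformly. By (\ref{transform}), $\hat\mu=0$ off $\overline V$, and $g^n\to g:=\hat\mu|_V$ locally uniformly. Lemma~\ref{circ}(a) and Fatou's lemma for series give
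$$\|g\|=\sum_k\|g_k\|\le\sum_k\liminf_n\|g^n_k\|\le\liminf_n\|g^n\|<\infty.$$
Thus $\nu^g$ is defined. The measure $\mu-\nu^g$ lives on $\partial V\subset E$, and its Cauchy transform vanishes off $\partial V$. By III(ii) and Lemma~\ref{local} with $W=\C$, we get $\mu=\nu^g\in M$.

\medskip\noindent{\bf Step 2.} \emph{If $f\in C(\partial V)$ is annihilated by $M$, then $f$ extends to a function in $A(V)$.}

Let $u$ be the harmonic extension of $f$. By (\ref{poisson}) and Lemma~\ref{circ}(b), for $a\in\Delta_k$,
$$u(\psi_k(a))=\frac1{2\pi i}\int_{\partial\Delta_k}\frac{f(\psi_k(w))}{w-a}\,dw+\frac1{2\pi i}\int_{\partial\Delta_k}f(\psi_k(w))\,\Phi_a(w)\,dw.$$
By (\ref{defnu}), the second term is $\int f\,d\nu^g$, where $(g\circ\psi_k)\psi_k'=\Phi_a$ and $g=0$ on the other components. So it is zero. The first term is holomorphic in $a$. Therefore $u\in A(V)$.

\medskip\noindent{\bf Step 3.} \emph{The given measure $\nu$ belongs to $M$.}

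Lemma~\ref{local} with $W=\C\setminus\overline V$ shows that $\nu$ lives on $E\cap\overline V=\partial V$. Hence $\hat\nu$ is continuous in $W$. It vanishes on the dense subset $W\setminus E$, and so on all of $W$. This says that $\nu$ annihilates $R(\overline V)$, which equals $A(V)$ by (II) and III(i). By Step 2, $\nu$ annihilates every $f\in C(\partial V)$ that is annihilated by $M$. By Step 1 and the Hahn--Banach theorem, $\nu\in M$.

\medskip
Thus $\nu=\nu^g$ with $\|g\|<\infty$, and (\ref{transform}) gives $g=\hat\nu|_V=\kappa$. This is (b1). In view of (I), the measures $\nu_k$ defined by (\ref{defnu}) have all the properties listed in (b2).\qed

\end{document}
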